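\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\ls}{\mathfrak{s}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bth}{\overline{\theta}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\THom}{THom}
\DeclareMathOperator{\ISto}{\mathbb{S}to}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

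\begin{document}

\title{Twisted wild character varieties and a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will give a short direct proof that the spaces of twisted Stokes
representations are smooth and twisted quasi-Hamiltonian.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short, self-contained proof of the theorem of
Boalch--Yamakawa \cite{BY} on which the Poisson geometry of the twisted wild
character varieties rests. The hard part of that theorem is the minimal
degeneracy of a certain two-form, and we will deduce it from a maximum
principle.

The idea is visible in the Stokes diagram \cite{Stokes}, which records the size
of an exponential factor $e^q$ along a small circle around a pole. Draw one
strand, the graph of $\re q$, for each exponent $q$ of the adjoint local system.
A tangent vector violating minimal degeneracy turns out to determine a component
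on each strand. Follow the highest nonzero component uphill. It cannot be
disturbed by the other components, since the Stokes automorphisms only move
things downwards, and it is free to jump only at a trough of its own strand. So
it arrives at a crest. But at a crest the degeneracy condition forces it to
vanish. This reasoning does not depend on the number of levels, or on the twists.

\subsection{Summary of results}

We begin with what is known. Let $G$ be a connected complex reductive group,
with an invariant nondegenerate symmetric bilinear form on its Lie algebra.
Alekseev--Malkin--Meinrenken \cite{AMM} introduced quasi-Hamiltonian spaces and
showed (for compact groups) that framed local systems on a surface with boundary
provide examples. Boalch \cite{saqh, fission, gbs} extended the complex version
of this to Stokes local systems, where the structure group is reduced to a
subgroup $H_i\subset G$ near the $i$th boundary circle. Then in \cite{BY} the
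irregular classes were allowed to be ramified, and $G$ was allowed to vary in a
local system of groups $\cG$. The framed objects are classified by a space
$\THom_\IS(\Pi,G)$ of twisted Stokes representations, on which $\bH=\prod H_i$
acts, and the main result of \cite{BY} is:

\begin{thm}\label{thm: intro}
For any genus, any $\cG$ and any irregular classes, $\THom_\IS(\Pi,G)$ is a
smooth affine variety carrying a twisted quasi-Hamiltonian $\bH$-structure, whose
moment map is given by the inverse formal monodromies.
\end{thm}

As explained in \cite{BY}, general quasi-Hamiltonian theory then makes the
twisted wild character variety $\THom_\IS(\Pi,G)/\bH$ into a Poisson variety.

The proof in \cite{BY} has several stages. Fusion and reduction are used to pass
to a disc. An induction from \cite{gbs} then passes to the case of one level. In
that case one pulls back to a cyclic cover, where half-periods of Stokes groups
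directly span unipotent radicals of parabolic subgroups, and this is used to
analyse the kernel of the two-form. The first two quasi-Hamiltonian axioms are
referred to computations in \cite{gbs}. Other approaches use more machinery.
Li-Bland--\v{S}evera \cite{LBS} obtain the untwisted fission spaces from a
reduction theorem in Dirac geometry. Shende--Takeda \cite{ST} obtain a shifted
Lagrangian counterpart of the theorem, for Stokes data on vector bundles, from
Calabi--Yau structures on categories of sheaves.

The proof below works on the whole surface, and with all the levels, at once. It
does not use fusion, reduction, induction on levels, covers or parabolic
subgroups, and it takes only the definitions from \cite{BY}. We cut the surface
into a polygon and compute the contraction of the two-form with an arbitrary
tangent vector (Lemma \ref{lem: contraction}). The moment map condition can be
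read off from the answer. Smoothness and minimal degeneracy both reduce to one
statement in linear algebra (Proposition \ref{prop: max}), which is proved by the
argument sketched above. The two-form is the same as that of \cite{BY}.

Several ingredients are due to others. The formula for the two-form on a polygon,
and the way we compute its exterior derivative, come from the tame theory
\cite{Wei, GHJW, Sev, LBS}. See Meinrenken's lectures \cite{Mei} for an account,
in which minimal degeneracy is proved by Dirac geometry. Our use of potentials is
a cochain version of the Poincar\'e duality arguments of \cite{Gol, GHJW}. In the
one level case, a recursion equivalent to the one in Proposition \ref{prop: max}
appears in \cite{BY} \S6.1, together with its extension to all integer indices.
Ordering the exponents by $\re q$ is classical, and underlies the Stokes
filtrations (see \cite{tops}). The new step is to solve the recursion, for any
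number of levels, by a maximum principle.

The article is arranged as follows. After fixing notation in \S\ref{sn: groups},
we recall the Stokes groups and prove the maximum principle in
\S\ref{sn: stokes}. The polygon is introduced in \S\ref{sn: reps}. Theorem
\ref{thm: intro} is proved in \S\ref{sn: tqH}, which ends with the comparison
with \cite{BY} and an example.

\section{Twisted groups etc}\label{sn: groups}

Let $\wh\Sigma$ be the real oriented blow up of a compact connected Riemann
surface (which may have boundary) at finitely many interior points. Suppose it
has genus $n$ and boundary circles $\partial_1,\dots,\partial_m$, with $m\ge1$.
Choose basepoints $b_i\in\partial_i$. Let $\cG\to\wh\Sigma$ be a local system of
groups with fibre $G$, with a locally constant invariant nondegenerate symmetric
bilinear form on the Lie algebras of its fibres.

Identify the fibre of $\cG$ at $b_1$ with $G$, and transport this identification
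to each $b_i$ along some path. (Other identifications give isomorphic data.) We
then have a single form $(\,,)$ on the Lie algebra $\g$ of $G$, preserved by the
monodromy group $\Gamma\subset\Aut(G)$ of $\cG$. Give $\Gamma$ the discrete
topology and put $\wt G=G\rtimes\Gamma$. Its components $G(\phi)$, for
$\phi\in\Gamma$, are the \emph{twists} of $G$. Each is a copy of the affine
variety $G$.

The adjoint action of $\wt G$ on $\g$ preserves $(\,,)$, so the usual calculus
holds on $\wt G$. Write $\theta=g^{-1}dg$, $\bth=dg\,g^{-1}$ and
$\chi=\frac1{12}(\theta,[\theta,\theta])$. For $\g$-valued one-forms our
convention is
$(\alpha,\beta)(v,v')=(\alpha(v),\beta(v'))-(\alpha(v'),\beta(v))$, so that
$(\alpha,\alpha)=0$. For maps $a,b$ to $\wt G$ we have
\begin{gather}
(a^{-1})^*\theta=-a^*\bth,\qquad
(ab)^*\theta=\Ad_b^{-1}(a^*\theta+b^*\bth),\label{eq: mc}\\
(a^{-1})^*\chi=-a^*\chi,\qquad
(ab)^*\chi=a^*\chi+b^*\chi-\tfrac12\,d(a^*\theta,b^*\bth).\label{eq: pw}
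\end{gather}
The last identity (Polyakov--Wiegmann) follows on substituting \eqref{eq: mc}
into $\chi$ and using $d\theta=-\frac12[\theta,\theta]$,
$d\bth=\frac12[\bth,\bth]$.

\section{Stokes groups}\label{sn: stokes}

In this section we work at one boundary circle $\partial=\partial_i$, with
basepoint $b=b_i$. The first two subsections restate definitions from \cite{BY}
\S\S3--4.

\subsection{Gradings and formal monodromy}

Take a local coordinate $z=re^{\sqrt{-1}\,t}$ such that $b$ is the direction
$t=0$. An \emph{exponent} is a finite sum $q=\sum a_kz^{-k}$ with $a_k\in\IC$ and
$k\in\IQ_{>0}$. We regard it as a function of $(r,t)\in\IR_{>0}\times\IR$.
Analytic continuation around $\partial$ acts on exponents by
$(\sigma q)(r,t)=q(r,t+2\pi)$.

An irregular class, with a choice of standard fibre at $b$, provides a torus
$\IT\subset G$ whose character lattice is identified with a $\sigma$-stable
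additive group of exponents. (If $\partial$ does not come from a blown up point
then $\IT$ is trivial.) Decomposing under $\IT$ gives a grading
\begin{equation}\label{eq: grading}
\g=\bigoplus_q\g_q,\qquad [\g_p,\g_q]\subset\g_{p+q},\qquad
(\g_p,\g_q)=0\ \text{ unless }p+q=0.
\end{equation}
In particular $\g_q$ is dual to $\g_{-q}$, and the finite set
$\Lambda=\{q\ne0\mid\g_q\neq0\}$ satisfies $\Lambda=-\Lambda$. Let $H\subset G$
be the centraliser of $\IT$. Its Lie algebra is $\lh=\g_0$.

The monodromy $\tau\mapsto\tau'$ of $\IT$ is defined by
$(\sigma q)(\tau')=q(\tau)$ for all characters $q$. If $\phi$ is the monodromy of
$\cG$ around $\partial$, the set of \emph{formal monodromies} is
$$H(\partial)=\{h\in G(\phi)\mid h\tau h^{-1}=\tau'\text{ for all }\tau\in\IT\}.$$
It is nonempty, since an irregular class is by definition the class of some
graded local system. For any $h\in H(\partial)$ the definition gives
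\begin{equation}\label{eq: formal}
H(\partial)=Hh=hH,\qquad \Ad_h\g_q=\g_{\sigma q}.
\end{equation}

\subsection{Singular directions}

If $q\neq0$ has most singular term $az^{-k}$, write $q\prec_t0$ when this term is
real and negative in the direction $t\in\IR$, i.e.\ when $t$ is a point of
maximal decay of $e^q$. Put
$$\ls_t=\bigoplus_{q\prec_t0}\g_q .$$
If $p\prec_t0$ and $q\prec_t0$ then the leading terms cannot cancel, so
$p+q\ne0$ and $p+q\prec_t0$. Hence by \eqref{eq: grading}
\begin{equation}\label{eq: isotropic}
[\ls_t,\ls_t]\subset\ls_t,\qquad(\ls_t,\ls_t)=0,\qquad(\lh,\ls_t)=0.
\end{equation}
The \emph{Stokes group} $\ISto_t=\exp(\ls_t)$ is the unipotent subgroup of $G$
with Lie algebra $\ls_t$. It is normalised by $H$. The direction $t$ is
\emph{singular} if $\ls_t\ne0$.

Let $t_1<\dots<t_s$ be the singular directions in $[0,2\pi)$. By
\eqref{eq: formal},
\begin{equation}\label{eq: periodic}
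\ls_{t+2\pi}=\Ad_h^{-1}\ls_t\qquad\text{for all }h\in H(\partial).
\end{equation}
Thus $s=0$ only if $\Lambda$ is empty, and then $\lh=\g$. If $s>0$, setting
$t_{j+s}=t_j+2\pi$ lists all the singular directions in $\IR$ in increasing
order. We abbreviate the subscript $t_j$ to $j$, writing
$\ls_j,\ISto_j,\prec_j$.

\subsection{The maximum principle}

Suppose $s>0$. Given $\epsilon>0$, define the \emph{height} of an exponent $q$ at
$t_j$ to be
$$w_j(q)=\re q(\epsilon,t_j).$$
This is additive in $q$. It is also periodic in $j$: if $\nu$ is a common
denominator of the powers of $z$ occurring in $q$, then $w_{j+\nu s}(q)=w_j(q)$.

\begin{lem}\label{lem: heights}
If $\epsilon$ is small enough then for all $j\in\IZ$ and $q\in\Lambda$:

1) if $q\prec_j0$ then $w_j(q)$ is strictly less than each of
$0,\ w_{j-1}(q),\ w_{j+1}(q)$,

2) if $w_j(q)\ge w_{j-1}(q)$ and $w_j(q)\ge w_{j+1}(q)$ then $-q\prec_j0$.
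\end{lem}

\begin{proof}
Let $az^{-k}$ be the leading term of $q$ and consider the sinusoid
$c(t)=\re(ae^{-\sqrt{-1}\,kt})$. It has a minimum at $t$ exactly when
$q\prec_t0$, and a maximum exactly when $-q\prec_t0$. Since $\pm q\in\Lambda$,
all its critical points are singular directions, so it is strictly monotonic on
each interval $[t_j,t_{j+1}]$. Thus 1) and 2) hold with $c(t_j)$ in place of
$w_j(q)$, and $c(t_j)\ne c(t_{j+1})$ for all $j$. Now
$\epsilon^kw_j(q)\to c(t_j)$ as $\epsilon\to0$. So for small $\epsilon$ the
difference $w_{j+1}(q)-w_j(q)$ has the same sign as $c(t_{j+1})-c(t_j)$, and
$w_j(q)<0$ if $q\prec_j0$. By periodicity only finitely many inequalities are
involved.
\end{proof}

\begin{prop}\label{prop: max}
Let $s\ge0$, $h\in H(\partial)$ and $S_j\in\ISto_j$ for $j=1,\dots,s$. Suppose
$y_0,\dots,y_s\in\g$ satisfy $y_0=\Ad_hy_s$, $y_0\perp\lh$ and
\begin{equation}\label{eq: recursion}
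y_j-\Ad_{S_j}y_{j-1}\in\ls_j,\qquad y_j\perp\ls_j
\end{equation}
for $j=1,\dots,s$. Then all the $y_j$ are zero.
\end{prop}

\begin{proof}
If $s=0$ then $\lh=\g$ and this is clear. Otherwise extend the data to all
$j\in\IZ$ by $y_{j+s}=\Ad_h^{-1}y_j$ and $S_{j+s}=h^{-1}S_jh$. By
\eqref{eq: periodic}, $S_j\in\ISto_j$ and \eqref{eq: recursion} hold for all $j$.
Fix $\epsilon$ as in Lemma \ref{lem: heights}.

Write $y^q$ for the $\g_q$ component of $y\in\g$, and call a pair $(j,q)$
\emph{active} if $y_{j-1}^q\ne0$ or $y_j^q\neq0$. Suppose there are active pairs.
Their heights $w_j(q)$ take finitely many values, so we may choose an active pair
$(j,q)$ of greatest height.

At least one of the pairs $(j\pm1,q)$ is also active, and it is no higher. By
Lemma \ref{lem: heights}, 1) it follows that $q\not\prec_j0$. So
\eqref{eq: recursion} gives $y_j^q=(\Ad_{S_j}y_{j-1})^q$. Write $S_j=\exp Z$ with
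$Z\in\ls_j$. By 1) again, and additivity, $\ad_Z$ maps each $\g_p$ into a sum of
spaces $\g_{p'}$ with $w_j(p')<w_j(p)$. But $y_{j-1}^p=0$ whenever
$w_j(p)>w_j(q)$. So $\Ad_{S_j}=\exp(\ad_Z)$ does not change the $\g_q$ component
of $y_{j-1}$, and we find
$$y_j^q=y_{j-1}^q\neq0.$$
Therefore both of the pairs $(j\pm1,q)$ are active.

If $q\ne0$ then Lemma \ref{lem: heights}, 2) gives $\g_{-q}\subset\ls_j$. Then
$y_j\perp\ls_j$ implies $y_j^q=0$, a contradiction. If $q=0$ then the pairs
$(j\pm1,0)$ have the same height as $(j,0)$, namely zero, so the argument applies
to them too. Repeating it shows that every $y_l$ has nonzero component in
$\g_0=\lh$, contradicting $y_0\perp\lh$.
\end{proof}

\section{Twisted Stokes representations}\label{sn: reps}

Now choose an irregular class and a standard fibre at each boundary circle. This
gives $H_i$, $H(\partial_i)$ and Stokes groups $\ISto_{i1},\dots,\ISto_{is_i}$.
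Let $\wt\Sigma$ be obtained from $\wh\Sigma$ by making one puncture close to each
singular direction. Let $\Pi$ be its fundamental groupoid with basepoints
$b_1,\dots,b_m$, with paths composed from right to left, and let
$f:\Pi\to\Gamma$ be the monodromy of $\cG$. View $\partial_i$ as a loop at $b_i$
in the sense of increasing $t$. Let $\delta_{ij}$ be the loop which follows
$\partial_i$ from $b_i$ to the $j$th singular direction, goes once around the
nearby puncture in the same sense, and returns the way it came.

\begin{defn}[\cite{BY} \S5]
The space $\THom_\IS(\Pi,G)$ consists of the homomorphisms $\rho:\Pi\to\wt G$
lifting $f$ such that, for all $i,j$,
$$h_i:=\rho(\partial_i)\in H(\partial_i),\qquad
S_{ij}:=\rho(\delta_{ij})\in\ISto_{ij}.$$
An element $(k_i)$ of $\bH=\prod H_i$ acts by replacing $\rho(\gamma)$ by
$k_{i'}\rho(\gamma)k_i^{-1}$, for each path $\gamma$ from $b_i$ to $b_{i'}$.
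\end{defn}

The loop $\partial_i\delta_{is_i}\cdots\delta_{i1}$ encloses $\partial_i$ and its
punctures, and has monodromy
$$D_i=h_iS_{is_i}\cdots S_{i1}.$$
By the standard presentation of a surface group, we can add paths from $b_1$ to
$b_2,\dots,b_m$ and $2n$ loops at $b_1$ so as to generate $\Pi$ with just one
relation. If $C_i,A_k,B_k$ are their monodromies, the relation is $W=1$, where
\begin{equation}\label{eq: word}
W=D_1\,(C_2^{-1}D_2C_2)\cdots(C_m^{-1}D_mC_m)\,[A_1,B_1]\cdots[A_n,B_n]
\end{equation}
and $[A,B]=ABA^{-1}B^{-1}$. Let $X$ be the smooth affine variety of all tuples
$(A_k,B_k,C_i,h_i,S_{ij})$, where $A_k,B_k,C_i$ lie in the twists of $G$
prescribed by $f$, $h_i\in H(\partial_i)$ and $S_{ij}\in\ISto_{ij}$. Since $f$
satisfies the relation, $W$ is a map $X\to G$. Thus $\THom_\IS(\Pi,G)$ is the
closed subvariety
$$M=W^{-1}(1)\subset X.$$

Spell out \eqref{eq: word} letter by letter as $W=g_N\cdots g_2g_1$. Picture a
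polygon with corners labelled by $\IZ/N$, in which the side $g_j$ runs from
corner $j-1$ to corner $j$. Each corner $j$ lies at some basepoint $b_{i(j)}$,
and $\bH$ acts on $X$ by
\begin{equation}\label{eq: action}
g_j\mapsto k_{i(j)}\,g_j\,k_{i(j-1)}^{-1}.
\end{equation}
There are three kinds of sides: the \emph{formal} sides $h_i$, the \emph{Stokes}
sides $S_{ij}$, and the \emph{pairs} $g_j=a$, $g_l=a^{-1}$, where $a$ is one of
the variables $A_k,B_k,C_i$. For each such pair, glue corner $j$ to corner $l-1$,
and corner $j-1$ to corner $l$.

\begin{lem}\label{lem: corners}
After gluing, the two ends of each subword $D_i$ are identified, and every corner
is identified with a corner of some $D_i$.
\end{lem}

\begin{proof}
The two pairs in a commutator identify all five of its corners. The pair in
$C_i^{-1}D_iC_i$ identifies the two ends of $D_i$, and also the two ends of
$C_i^{-1}D_iC_i$. So all the corners outside $D_2,\dots,D_m$ and not interior to
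$D_1$ are identified with each other. These include both ends of $D_1$.
\end{proof}

\section{Twisted quasi-Hamiltonian geometry}\label{sn: tqH}

Put $P_0=1$, $P_j=g_j\cdots g_1$ and $\gamma_j=P_j^*\theta$, so that $\gamma_0=0$
and $\gamma_N=W^*\theta$. From \eqref{eq: mc},
\begin{equation}\label{eq: step}
\gamma_j-\gamma_{j-1}=\Ad_{P_{j-1}}^{-1}g_j^*\theta=\Ad_{P_j}^{-1}g_j^*\bth.
\end{equation}
Define an algebraic two-form on $X$ by
\begin{equation}\label{eq: omega}
\omega=\frac12\sum_{j=1}^N(\gamma_{j-1},\gamma_j)
=-\frac12\sum_{j=1}^N(g_j^*\theta,P_{j-1}^*\bth),
\end{equation}
and let $\mu=(\mu_1,\dots,\mu_m)$ with $\mu_i=h_i^{-1}$. By \eqref{eq: formal},
$\mu_i$ takes values in $H(\partial_i)^{-1}$, which is a twist of $H_i$. On this
twist $\theta$ and $\bth$ take values in $\lh_i$, and $\theta,\bth,\chi$ restrict
to its own Maurer--Cartan forms and three-form. For $\xi=(\xi_i)\in\bigoplus\lh_i$
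let $v_\xi$ be the vector field
$p\mapsto-\frac{d}{dt}\big|_{t=0}e^{t\xi}\cdot p$.

With the conventions of \cite{gbs} \S2.1 and \cite{BY} \S6, the precise form of
Theorem \ref{thm: intro} is the following.

\begin{thm}\label{thm: main}
The affine variety $M=\THom_\IS(\Pi,G)$ is smooth. On $M$ the form $\omega$ is
$\bH$-invariant, the map $\mu$ is equivariant for the conjugation action, and:
\begin{itemize}
\item[(QH1)] $d\omega=\sum_i\mu_i^*\chi$,
\item[(QH2)] $\omega(v_\xi,\cdot)=\frac12\sum_i(\xi_i,\mu_i^*(\theta+\bth))$ for
all $\xi$,
\item[(QH3)] $\Ker\omega\cap\Ker d\mu=0$ at each point.
\end{itemize}
\end{thm}

\subsection{Potentials}

Fix a point $p\in M$. A \emph{potential} of a tangent vector $v\in T_pX$ is a
choice of $y_j\in\g$ for each corner $j\in\IZ/N$ such that
\begin{equation}\label{eq: potential}
g_j^*\bth(v)=y_j-\Ad_{g_j}y_{j-1}\qquad\text{for all }j.
\end{equation}
In other words $v$ is the infinitesimal effect of changing the framing
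independently at each corner. For a pair $g_j=a$, $g_l=a^{-1}$, the two equations
\eqref{eq: potential} read
$a^*\bth(v)=y_j-\Ad_ay_{j-1}=y_{l-1}-\Ad_ay_l$. So we may define
\begin{equation}\label{eq: mismatch}
u_a:=y_j-y_{l-1}=\Ad_a(y_{j-1}-y_l).
\end{equation}
It vanishes exactly when $y$ agrees on the corners glued by this pair.

\begin{lem}\label{lem: contraction}
Given $v\in\Ker dW_p$ and $\lambda\in\g$, there is a unique potential $y$ of $v$
with $y_0=\lambda$. As linear forms on $T_pX$,
\begin{multline}\label{eq: contraction}
\omega(v,\cdot)+(\lambda,W^*\theta)=
\sum_{\text{\rm pairs}}(u_a,a^*\bth)
+\sum_{\text{\rm Stokes}}(y_j,g_j^*\bth)\\
+\frac12\sum_{\text{\rm formal}}(y_j+\Ad_{g_j}y_{j-1},\,g_j^*\bth).
\end{multline}
\end{lem}

\begin{proof}
Put $x_j=\gamma_j(v)$, so $x_0=x_N=0$. By \eqref{eq: step}, the only solution of
\eqref{eq: potential} starting at $y_0=\lambda$ is
$y_j=\Ad_{P_j}(x_j+\lambda)$. It has $y_N=y_0$ since $P_N=1$ at $p$. Using
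\eqref{eq: step} again,
\begin{align*}
\sum_{j=1}^N(y_j+\Ad_{g_j}y_{j-1},\,g_j^*\bth)
&=\sum_{j=1}^N(x_j+x_{j-1}+2\lambda,\ \gamma_j-\gamma_{j-1})\\
&=\sum_{j=1}^N\bigl((x_{j-1},\gamma_j)-(x_j,\gamma_{j-1})\bigr)
+2(\lambda,\gamma_N),
\end{align*}
because the terms $(x_j,\gamma_j)-(x_{j-1},\gamma_{j-1})$ telescope to zero. The
last line is twice the left-hand side of \eqref{eq: contraction}.

It remains to group the terms of the first sum. Since
$(a^{-1})^*\bth=-\Ad_a^{-1}a^*\bth$, the two sides of a pair contribute
$$(y_j+\Ad_ay_{j-1}-\Ad_ay_l-y_{l-1},\ a^*\bth)=2(u_a,a^*\bth).$$
By \eqref{eq: potential} a Stokes side contributes
$(2y_j-g_j^*\bth(v),\,g_j^*\bth)$. This equals $2(y_j,g_j^*\bth)$, as $g_j^*\bth$
takes values in an isotropic subspace, by \eqref{eq: isotropic}.
\end{proof}

\begin{prop}\label{prop: nondeg}
Suppose $v\in\Ker dW_p\cap\Ker d\mu_p$ and $\lambda\in\g$ satisfy
$$\omega(v,\cdot)+(\lambda,W^*\theta)=0\quad\text{on }T_pX.$$
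Then $v=0$ and $\lambda=0$.
\end{prop}

\begin{proof}
Let $y$ be the potential of $v$ with $y_0=\lambda$. The forms $a^*\bth$,
$S_{ij}^*\bth$, $h_i^*\bth$ identify $T_pX$ with the direct sum of the
corresponding Lie algebras $\g$, $\ls_{ij}$, $\lh_i$. So each term on the right
of \eqref{eq: contraction} vanishes separately. In particular all the $u_a$ are
zero, and $y$ agrees on glued corners.

Consider a subword $D_i=hS_s\cdots S_1$, and renumber the values of $y$ at its
corners as $y_0,\dots,y_{s+1}$, from right to left. Then $y_{s+1}=y_0$ by Lemma
\ref{lem: corners}. At the side $S_j$, equation \eqref{eq: potential} gives
$y_j-\Ad_{S_j}y_{j-1}\in\ls_j$, and the vanishing of its term in
\eqref{eq: contraction} gives $y_j\perp\ls_j$. At the side $h$, equation
\eqref{eq: potential} and $d\mu(v)=0$ give $y_0=\Ad_hy_s$. Its term in
\eqref{eq: contraction} is then $(y_0,h^*\bth)$, so $y_0\perp\lh$.

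By Proposition \ref{prop: max}, $y$ vanishes at all the corners of each $D_i$. By
Lemma \ref{lem: corners} it vanishes at every corner. Hence $\lambda=0$, and
$v=0$ by \eqref{eq: potential}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\emph{Smoothness.} Taking $v=0$ in Proposition \ref{prop: nondeg} shows that no
nonzero $\lambda$ is orthogonal to the image of $W^*\theta:T_pX\to\g$. So $W$ is
a submersion at each $p\in M$. Thus $M$ is smooth and
$T_pM=\Ker dW_p=\Ker W^*\theta$.

\emph{Invariance.} Under \eqref{eq: action}, $P_j$ becomes $k_{i(j)}P_jk_1^{-1}$.
So every $\gamma_j$ becomes $\Ad_{k_1}\gamma_j$, and $\omega$ is unchanged. Also
$\mu_i$ becomes $k_i\mu_ik_i^{-1}$.

(QH1). Apply \eqref{eq: pw} to $P_j=g_jP_{j-1}$ and sum over $j$. This gives
$$W^*\chi=\sum_jg_j^*\chi+d\omega,$$
and the left-hand side vanishes on $M$. In the sum, the two sides of each pair
cancel. The Stokes sides contribute nothing, since $\chi$ vanishes on an
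isotropic subalgebra. Hence $d\omega=-\sum h_i^*\chi=\sum\mu_i^*\chi$ on $M$.

(QH2). By \eqref{eq: action}, $y_j=-\xi_{i(j)}$ is a potential of $v_\xi$. Glued
corners lie at the same basepoint, so all the $u_a$ vanish. The Stokes terms in
\eqref{eq: contraction} vanish since $\lh_i\perp\ls_{ij}$. So on $T_pM$, where
$W^*\theta=0$, we are left with
$$\omega(v_\xi,\cdot)=-\frac12\sum_i(\xi_i+\Ad_{h_i}\xi_i,\,h_i^*\bth)
=\frac12\sum_i(\xi_i,\,\mu_i^*(\theta+\bth)).$$

(QH3). Suppose $v\in T_pM$ lies in $\Ker d\mu$, and $\omega(v,\cdot)$ vanishes on
$T_pM=\Ker W^*\theta$. Then as a linear form on $T_pX$ it factors through
$W^*\theta$, so equals $-(\lambda,W^*\theta)$ for some $\lambda\in\g$.
Proposition \ref{prop: nondeg} gives $v=0$. \qed

\subsection{Discs and fusion}

We now check that $\omega$ is the two-form of \cite{BY}. Take a disc with one
marked point, with any irregular class $Q$, and let $\partial_1$ be the outer
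boundary. Then $H_1=G$ and $W=h_1C^{-1}DC$, where $D=hS_s\cdots S_1$. Solving for
$h_1$ identifies $M$ with
$$\cA(Q)=G\times H(\partial)\times\prod_{j=1}^s\ISto_j,\qquad
\mu=(C^{-1}DC,\ h^{-1}).$$
Put $E_0=C$ and $E_j=S_j\cdots S_1C$. In the second sum in \eqref{eq: omega} the
sides $C$ and $h_1$ contribute zero on $M$. The sides $C^{-1}$, $h$ and $S_j$
give
$$2\omega=(C^*\bth,\ \Ad_DC^*\bth+D^*\bth)+(E_s^*\bth,h^*\theta)
-\sum_{j=1}^s(E_j^*\theta,E_{j-1}^*\theta).$$
This is the formula in \cite{BY} \S6.1, so the theorem for discs stated there is
a special case of Theorem \ref{thm: main}.

In general, \eqref{eq: omega} attaches a two-form $\omega_U$ to any word $U$, and
\eqref{eq: mc} gives
$$\omega_{UV}=\omega_U+\omega_V-\tfrac12(U^*\theta,V^*\bth).$$
This is the fusion rule (\cite{gbs} \S2.2). We have just seen that
$\omega_{C^{-1}DC}$ is the two-form of $\cA(Q)$. Applying the rule to
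$AB\cdot A^{-1}B^{-1}$ shows that $\omega_{[A,B]}$ is the two-form of the
internally fused double (\cite{gbs} \S2.1). So $\omega$ is obtained by fusing $m$
discs and $n$ doubles, and then reducing by $G$ using the slice $C_1=1$. This is
how the two-form is defined in \cite{BY}.

\subsection{Example}

Here is a twisted case with two levels, showing how the heights compare them.
Take $\cG$ constant with $G=\GL_3(\IC)$, and exponential factors
$$q_1=z^{-2}+z^{-1/2},\qquad q_2=z^{-2}-z^{-1/2},\qquad q_3=0.$$
The elementary matrix $e_{ab}$ has degree $q_a-q_b$. The group $H$ is the
diagonal torus and $H(\partial)$ is the coset of the transposition $(12)$. The
singular directions are $0,\pi/2,\pi,3\pi/2$, with
$$\ls_1=\langle e_{21},e_{31},e_{32}\rangle,\qquad
\ls_2=\ls_4=\langle e_{13},e_{23}\rangle,\qquad
\ls_3=\langle e_{31},e_{32}\rangle.$$
At $t_1=0$ the element $e_{21}$, of level $1/2$, moves $e_{32}$ to
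$[e_{21},e_{32}]=-e_{31}$. The degrees of $e_{32}$ and $e_{31}$ have the same
leading term, but the height still drops, from $-\epsilon^{-2}+\epsilon^{-1/2}$
to $-\epsilon^{-2}-\epsilon^{-1/2}$. The leading terms locate the crests and
troughs, while the full exponents make the height additive. This is why the
levels never need to be separated.

\begin{thebibliography}{99}

\bibitem{AMM} A. Alekseev, A. Malkin and E. Meinrenken, \emph{Lie group valued
moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem{saqh} P. Boalch, \emph{Quasi-Hamiltonian geometry of meromorphic
connections}, Duke Math. J. \textbf{139} (2007), 369--405.

\bibitem{fission} P. Boalch, \emph{Through the analytic halo: fission via
irregular singularities}, Ann. Inst. Fourier \textbf{59} (2009), 2669--2684.

\bibitem{gbs} P. Boalch, \emph{Geometry and braiding of Stokes data; fission and
wild character varieties}, Ann. of Math. \textbf{179} (2014), 301--365,
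arXiv:1111.6228.

\bibitem{tops} P. Boalch, \emph{Topology of the Stokes phenomenon},
arXiv:1903.12612.

\bibitem{BY} P. Boalch and D. Yamakawa, \emph{Twisted wild character varieties},
arXiv:1512.08091.

\bibitem{Gol} W. Goldman, \emph{The symplectic nature of fundamental groups of
surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{GHJW} K. Guruprasad, J. Huebschmann, L. Jeffrey and A. Weinstein,
\emph{Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke
Math. J. \textbf{89} (1997), 377--412.

\bibitem{LBS} D. Li-Bland and P. \v{S}evera, \emph{Symplectic and Poisson
geometry of the moduli spaces of flat connections over quilted surfaces},
arXiv:1304.0737.

\bibitem{Mei} E. Meinrenken, \emph{Introduction to moduli spaces and Dirac
geometry}, arXiv:2506.04150.

\bibitem{Sev} P. \v{S}evera, \emph{Moduli spaces of flat connections and Morita
equivalence of quantum tori}, Doc. Math. \textbf{17} (2012), 607--625.

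\bibitem{ST} V. Shende and A. Takeda, \emph{Calabi--Yau structures on topological
Fukaya categories}, arXiv:1605.02721.

\bibitem{Stokes} G. G. Stokes, \emph{On the discontinuity of arbitrary constants
which appear in divergent developments}, Trans. Cambridge Philos. Soc.
\textbf{10} (read 1857), 106--128.

\bibitem{Wei} A. Weinstein, \emph{The symplectic structure on moduli space}, The
Floer memorial volume, Progr. Math. \textbf{133}, Birkh\"auser, 1995, 627--635.

\end{thebibliography}

\end{document}
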